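\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the modularity of three double octic Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the modularity theorems of Cynk, Sch\"utt and van Straten for three double octics over $\QQ(\sqrt2)$, $\QQ(\sqrt5)$ and $\QQ(\sqrt{-3})$. For the non-rigid threefold, whose Hilbert modular form has weight $[4,2]$, the proof needs no computer. It uses three character sums, over $\FF_7$, $\FF_{17}$ and $\FF_{23}$, and a closed formula for the Hecke eigenvalues.
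\end{abstract}

\maketitle

\section{Introduction}

Few Calabi--Yau threefolds are known to be Hilbert modular. The first example without CM was the Consani--Scholten quintic \cite{CoS}, \cite{DPS}. Cynk, Sch\"utt and van Straten \cite{CSS} then treated three double octics $X,Y,Z$. We give new proofs of their three results:
\begin{enumerate}
\item over $\QQ(\sqrt2)$, the motive $H^3(X)$ has a summand that belongs to a Hilbert newform of weight $[4,2]$ and level $6\sqrt2$, and its complement belongs to the conjugate form (Theorem \ref{thm1}, Remark \ref{rem});
\item over $\QQ(\sqrt5)$, the motive $H^3(Y)$ belongs to a Hilbert newform of weight $[4,4]$ and level $16$ (Theorem \ref{thm2});
\item over $\QQ(\sqrt{-3})$, the motive $H^3(Z)$ belongs to a quadratic twist of a classical newform of weight $4$ and level $72$ (Theorem \ref{thm3}).
\end{enumerate}

Most of the work in \cite{CSS} goes into (1). That proof sifts a database of 398 sextic fields and applies Livn\'e's theorem \cite{L} with 14 prime ideals. It relies on machine computations of point counts over fields as large as $\FF_{97^2}$, of twelve twisted Lefschetz numbers, and of a space of Hilbert modular forms. Our proof of (1) uses none of these. The main point is that a Frobenius element and an inertia element at $3$ can be given the same matrices in the two Galois representations. Only the two complex conjugations then remain to be compared, and the primes above $7$, $17$ and $23$ suffice for this. We determine the required traces and eigenvalues by hand.

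For (2) and (3), a discriminant bound replaces the database. In these two cases we still quote eight point counts from \cite{CSS}, together with the tabulated eigenvalues that specify the forms.

The strategy remains that of Faltings, Serre and Livn\'e. Lemma \ref{lem:sq} is a weak form of Livn\'e's theorem, and its proof is close to Chenevier's computation of tangent spaces of pseudocharacters in characteristic $2$ \cite{Ch}. To find the traces on $X$ we combine the Galois action modulo $4$, a congruence modulo $p$ and the Weil bound, as Elsenhans and Jahnel do for double planes \cite{EJ}. The congruence modulo $p$ was observed numerically in \cite[Rem.~4.2]{CSS}, where a proof along the lines of \cite{Maz} is suggested. We construct the Hilbert newform on a definite quaternion algebra, as was done for the quintic in \cite{CoS}.

\section{Comparison of Galois representations}\label{s:Galois}

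Put $\OO=\ZZ_2[\sqrt2]$. Frobenius elements are geometric, and $d$ is the inverse cube of the $2$-adic cyclotomic character, so that $d(\Frob_\p)=N(\p)^3$. In this section
\[
\rho_1,\rho_2:\Gal(\bar K/K)\longrightarrow\GL_2(\bar\QQ_2)
\]
are continuous representations with determinant $d$ whose traces $t_1,t_2$ take values in $\OO$. In particular, complex conjugations have trace $0$. Let $\delta=t_1-t_2$, and let $I\subset\OO$ be the ideal generated by the values of $\delta$.

Suppose that both representations are unramified outside a finite set $S$ containing the primes above $2$. Let $V$ be the Galois group of the maximal multiquadratic extension of $K$ unramified outside $S$ and $\infty$. Our fields have class number one, so $V$ is dual to the group of $S$-units modulo squares.

\begin{lemma}\label{lem:sq}
If $t_1$ and $t_2$ take values in $2\OO$, then $\delta\bmod 2I$ factors through $V$.
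\end{lemma}

\begin{proof}
Cayley--Hamilton gives $t_i(gh^2)+d(h)t_i(g)=t_i(h)t_i(gh)$. Hence
\[
\delta(gh^2)+d(h)\delta(g)=t_1(h)\delta(gh)+t_2(gh)\delta(h)\in2I.
\]
As $d(h)$ is odd, $\delta(gh^2)\equiv\delta(g)\pmod{2I}$ for all $g,h$.
\end{proof}

Let $K=\QQ(\sqrt2)$ and $S=\{\sqrt2,3\}$, and let $G$ be the Galois group of the maximal pro-$2$ extension of $K$ unramified outside $S$ and $\infty$. A representation with traces in $2\OO$ has unipotent reduction, so it factors through $G$. At the prime $3$, choose a generator $\tau\in G$ of inertia and a Frobenius element $\sigma$ fixing $\sqrt3$. Then $\sigma^{-1}\tau\sigma=\tau^9$, so the eigenvalues $\xi^{\pm1}$ of $\rho_i(\tau)$ are roots of unity. Since $2-\xi-\xi^{-1}$ divides $4$ unless $\xi=1$, we obtain
\begin{equation}\label{eq:unip}
t_i(\tau)\equiv2\pmod{4\sqrt2}\quad\Longrightarrow\quad\rho_i(\tau)\text{ is unipotent.}
\end{equation}
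We say that $g\in G$ has \emph{type} $n\in\{1,7,17,23\}$ if it raises the 24th roots of unity to the $n$th power. Thus $\sigma$ has type $1$, $\tau$ has type $17$, and complex conjugations have type $23$.

\begin{prop}\label{prop1}
Let $K=\QQ(\sqrt2)$ and $S=\{\sqrt2,3\}$. Assume that
\begin{enumerate}
\item[1.] $t_1(g)\equiv2,\ 4\sqrt2,\ 2,\ 0\pmod 8$ for $g$ of type $1,7,17,23$ respectively,
\item[2.] $t_2\equiv t_1\pmod{4\sqrt2}$,
\item[3.] $t_1(\Frob_\p)=t_2(\Frob_\p)$ for the primes $\p$ above $7$, $17$ and $23$.
\end{enumerate}
Then $\rho_1$ and $\rho_2$ are irreducible and isomorphic.
\end{prop}

\begin{proof}
Let $c,c'$ be complex conjugations at the two real places. The following table gives the action on the square roots of a basis of the $S$-units modulo squares.
\[
\begin{array}{c||c|c|c|c||c|c|c|c|c}
&c&c'&\sigma&\tau&3+\sqrt2&3-\sqrt2&5+\sqrt2&5-\sqrt2&5+2\sqrt2\\\hline
-1&-&-&+&+&-&-&-&-&+\\
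\sqrt2&+&-&+&+&+&-&+&-&-\\
3&+&+&+&-&-&-&+&+&-\\
2+\sqrt2&+&+&-&+&-&-&-&-&+
\end{array}
\]
So $c,c',\sigma,\tau$ form a basis of $V$, and the five primes have the classes $c\sigma\tau$, $c'\sigma\tau$, $c\sigma$, $c'\sigma$ and $cc'\tau$. Let $D\subset V$ be the span of $\sigma$ and $\tau$. We show that $\delta$ takes values in $\sqrt2I$ on each of the four cosets of $D$.

\emph{The cosets $cD$ and $c'D$.} By \eqref{eq:unip}, $N_i=\rho_i(\tau)-1$ is nilpotent, so $N_i\rho_i(\sigma)=9\rho_i(\sigma)N_i$. If $N_i\ne0$, let $\alpha$ be the eigenvalue of $\rho_i(\sigma)$ on the image of $N_i$. The other eigenvalue is $9\alpha$, and $d(\sigma)=9^3$ gives $\alpha=\pm9$. From $10\alpha\equiv2\pmod{4\sqrt2}$ we get $\alpha=9$. So in all cases $(\rho_i(\sigma)-9)N_i=0$, and
\begin{equation}\label{eq:sum}
\delta(g\sigma\tau)-\delta(g\sigma)-9\delta(g\tau)+9\delta(g)=0\qquad(g\in G).
\end{equation}
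By Lemma \ref{lem:sq} and assumption 3, $\delta$ vanishes modulo $2I$ on the classes $c$, $c\sigma$ and $c\sigma\tau$. By \eqref{eq:sum} it does so on all of $cD$. The same argument applies to $c'D$.

\emph{The coset $D$.} As $2I\subset8\OO$, assumption 1 now gives $t_i(c\tau)\equiv4\sqrt2$ and $t_i(c\sigma)\equiv0\pmod8$ for both $i$. In particular $t_i(c\tau)\ne t_i(c)$, so $N_i\ne0$. In suitable bases, both representations therefore have the shape
\[
\sigma\mapsto\begin{pmatrix}9&0\\0&81\end{pmatrix},\quad
\tau\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
c\mapsto\begin{pmatrix}a&(1-a^2)/u\\u&-a\end{pmatrix},\quad
c'\mapsto\begin{pmatrix}a'&(1-a'^2)/u'\\u'&-a'\end{pmatrix},
\]
where $a,u,a',u'$ depend on $i$. So $\delta$ vanishes at $1,\sigma,\tau,\sigma\tau$.

\emph{The coset $cc'D$.} Write $\Delta$ for the difference between the values of a quantity for $i=1$ and $i=2$. Since $t_i(c\tau)=u$ and $t_i(c\sigma)=-72a$, we have
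\[
u\in4\sqrt2\,\OO^\times,\qquad a\in\OO,\qquad\Delta u\in2I,\qquad\Delta a\in\tfrac14I,
\]
and likewise for $u',a'$. The first column of $\rho_i(cc')$ has the entries
\[
m=aa'+(1-a^2)u'/u,\qquad n=ua'-au'.
\]
It follows that $\Delta m\in\frac14I$ and $\Delta n\in\sqrt2I$. Now
\[
t_i(cc'\tau)=t_i(cc')+n,\qquad t_i(cc'\sigma)=81\,t_i(cc')-72m.
\]
Together with \eqref{eq:sum}, this shows that $\delta$ is constant modulo $\sqrt2I$ on $cc'D$. The constant is $0$ by assumption 3 at $5+2\sqrt2$.

Thus $I=\sqrt2I$, so $I=0$ and $t_1=t_2$. The matrices of $\tau$ and $c$ have no common eigenvector, so both representations are irreducible, and hence isomorphic.
\end{proof}

\begin{prop}\label{prop2}
Let $S=\{2\}$, and let either
\begin{enumerate}
\item[(a)] $K=\QQ(\sqrt5)$ and $T=\{3,\ \sqrt5+4,\ \sqrt5-4,\ 2\sqrt5+7,\ 2\sqrt5+9\}$, or
\item[(b)] $K=\QQ(\sqrt{-3})$ and $T$ consist of one prime above each of $7,13,19$.
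\end{enumerate}
If $\rho_1,\rho_2$ take values in $\GL_2(\QQ_2)$ and have equal Frobenius traces at the primes of $T$, then $t_1=t_2$.
\end{prop}

\begin{proof}
An odd trace would give an element of order $3$ in the residual image in $\GL_2(\FF_2)\cong S_3$, and hence a cubic extension $M/K$ unramified outside $2$. The prime $2$ is inert in $K$. Ramification of index $3$ above it is tame, and a quadratic extension of $K_2$ has discriminant dividing $8$. So the discriminant of $M/K$ divides $8$, and $|\operatorname{disc}M|\le5^3\cdot8^2=8000$. This is impossible, as every sextic field has $|\operatorname{disc}|\ge9747$ \cite{P}. Hence Lemma \ref{lem:sq} applies.

In case (a), put $\varphi=\frac12(\sqrt5-1)$. The table
\[
\begin{array}{c||c|c||c|c|c|c|c}
&c&c'&3&\sqrt5+4&\sqrt5-4&2\sqrt5+7&2\sqrt5+9\\\hline
-1&-&-&+&-&-&+&+\\
2&+&+&+&-&-&-&-\\
\varphi&+&-&-&+&-&+&-
\end{array}
\]
contains all non-trivial elements of $V$. In case (b), $V=\Gal(K(\sqrt{-1},\sqrt2)/K)$, and the norms $7,13,19$ represent the non-trivial classes of $(\ZZ/8)^\times$. In both cases every class of $V$ contains a zero of $\delta$. So $I=2I$, and $I=0$.
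\end{proof}

\section{Double octics}\label{s:octics}

We recall the construction from \cite[\S4.2]{Mey}. Let $\Phi=\ell_1\cdots\ell_8$ be a product of linear forms on $\PP^3$. To resolve $u^2=\Phi$, one blows up in turn the fivefold points, triple lines, fourfold points and double curves of the branch divisor. Exceptional divisors of the first two kinds are added to the branch divisor. The result is a smooth double cover $W\to W'$ of a blow-up of $\PP^3$.

The equations of $X,Y,Z$ are given in the next three sections. We quote their Hodge numbers
\[
(h^{11},h^{12})=(37,1),\quad(38,0),\quad(46,0)
\]
from \cite{Mey}, \cite{CSS}. The numbers of blow-ups are $8+28$, $9+28$ and $1+1+6+37$. So in each case $b_2(W)=b_2(W')$, and the part of the cohomology on which the covering involution acts by $-1$ is exactly $H^3(W)$.

The resolution has good reduction at each odd prime that divides no non-zero $4\times4$ minor of the $\ell_i$. For $X$ these minors involve only $2$ and $3$, and for $Y$ and $Z$ they are units. Frobenius traces at good primes do not depend on $l$, so it suffices to study $2$-adic cohomology.

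Call a point $P$ \emph{ordinary} if it lies on exactly four of the planes, no three of which share a line. If these are $\ell_1,\dots,\ell_4$, with linear relation $\sum c_i\ell_i=0$, put $\alpha_P=c_1c_2c_3c_4\,\ell_5(P)\cdots\ell_8(P)$. This is well defined modulo squares.

\begin{lemma}\label{lem:trace}
Let $W\in\{X,Y,Z\}$, let $\p$ be a good prime of norm $q$, and let $\chi$ be the quadratic character of $\FF_q$. Then
\[
\tr(\Frob_\p|H^3(W))=-S_\p-q\sum_{P\text{ ordinary}}\chi(\alpha_P),\qquad\text{where }\ S_\p=\sum_{\PP^3(\FF_q)}\chi(\Phi).
\]
\end{lemma}

\begin{proof}
By the Lefschetz formula, minus the trace equals $\#W(\FF_q)-\#W'(\FF_q)$. This is the sum over $W'(\FF_q)$ of $\chi$ applied to the local equation of the cover. Each blow-up changes this sum by the sum over the exceptional divisor. That contribution is $0$ if the divisor is branched. It is also $0$ over a double curve, because $\sum_{(a:b)\in\PP^1}\chi(ab)=0$. Over an ordinary point it is $\chi(\alpha_P)\sum_{a,b\in\FF_q}\chi(-ab(a+b+1))=q\chi(\alpha_P)$.
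\end{proof}

\section{The double octic with real multiplication by $\QQ(\sqrt2)$}

Let $K=\QQ(\sqrt2)$, and let $X$ be the double octic with $\Phi=\Phi_1\Phi_2$, where
\[
\Phi_1=x(x-z)(x-v)(x-z-v),\qquad\Phi_2=y(y-z)(y-v)(y+v+2z).
\]
Set $(z,v)=(t,1)$ and $r=x(x-t-1)$. The substitution
\[
(x,y,t)\longmapsto\left(\frac{2r}{2r+t+1},\ \frac{(3t+1)(y-1)}{(t-1)(3y+1)},\ \frac{t+1}{t-1}\right)
\]
multiplies $\Phi$ by $J^2/2$, where $J$ is its Jacobian determinant. With $u\mapsto Ju/\sqrt2$ it defines the rational self-map $\Psi$ of $X$ over $K$ that is used in \cite{CSS}. It multiplies $dx\,dy\,dt/u$ by $\sqrt2$.

Now $\Psi^*$ is an endomorphism of the rational Hodge structure $H^3(X)$. It therefore acts by $\sqrt2$ on $H^{3,0}\oplus H^{0,3}$, and by the conjugate $-\sqrt2$ on $H^{2,1}\oplus H^{1,2}$. Let $H^3_\pm$ be the two eigenspaces in $H^3(X,\QQ_2(\sqrt2))$, and let $\rho$ be the representation of $\Gal(\bar\QQ/K)$ on $H^3_+$. The cup product is non-degenerate on $H^{3,0}\oplus H^{0,3}$, so $\det\rho=d$.

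We begin with two congruences for the traces of $\rho$.

\begin{lemma}\label{lem:8}
We have $\tr\rho\equiv1+d\pmod4$, and $\tr\rho(g)\bmod8$ depends only on the type of $g$.
\end{lemma}

\begin{proof}
Let $U\subset\PP^3_{\bar\QQ}$ be the complement of the planes, and let $\mathcal L$ be the $\ZZ_2$-sheaf of rank one on $U$ defined by the double cover. The components of the complement in $X$ of the preimage of $U$ are rational surfaces, so their desingularisations have $H^1=0$. Hence restriction embeds $H^3(X,\QQ_2)$ into $H^3(U,\mathcal L)\otimes\QQ_2$.

Since $\mathcal L/2$ is constant, $H^3(U,\mathcal L)/2$ embeds into $H^3(U,\FF_2)$. The ring $H^*(U,\FF_2)$ is generated by the Kummer classes of the functions $\ell_i/\ell_j$ \cite{B}, and these classes are fixed by $\Gal(\bar\QQ/\QQ)$. So $H^3(U,\mathcal L)$ cuts out a lattice $\Lambda\subset H^3(X,\QQ_2)$ such that $\Gal(\bar\QQ/\QQ)$ acts trivially on $\Lambda/2$. The action on $\Lambda/4$ then has exponent at most $2$ and is unramified outside $6$. It therefore factors through the Galois group of $\QQ(\sqrt{-1},\sqrt2,\sqrt3)=\QQ(\mu_{24})$.

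On the saturated sublattice $(\Lambda\otimes\OO)\cap H^3_+$ we thus have $\rho(g)=1+2M(g)$, where $M(g)\bmod2$ depends only on the type of $g$. Both claims follow from $\tr\rho=1+d-4\det M$.
\end{proof}

\begin{lemma}\label{lem:p}
Let $\p$ lie above a split prime $p$. Then $\tr\rho(\Frob_\p)=A+B\sqrt2$ with $A,B\in\ZZ$, and
\[
2A=\tr(\Frob_p|H^3(X)),\qquad|A|+|B|\sqrt2\le2p^{3/2},\qquad A-B\sqrt2\in\p.
\]
\end{lemma}

\begin{proof}
On a smooth projective variety over $\FF_p$, the trace of an algebraic correspondence on $H^3$ is rational, and it is the same in $l$-adic and in crystalline cohomology \cite{KM}. Let $2A$ and $4B$ be the traces of $\Frob_\p$ and $\Frob_\p\circ\Psi^*$. In each theory, Frobenius then has trace $A\pm B\sqrt2$ on the $(\pm\sqrt2)$-eigenspace of $\Psi^*$. Each of these traces is a sum of two Weil numbers of weight $3$, which gives the integrality and the bound.

The crystalline cohomology is the de Rham cohomology $H$ of the smooth model over $\OO_{K,\p}=\ZZ_p$, which we take modulo torsion. Let $H_-\subset H$ be the saturated sublattice on which $\Psi^*=-\sqrt2\in K_\p$. The module $H^3(X,\OO_X)$ is free of rank one, and $\Psi^*$ acts on it by $\sqrt2$. So $H_-$ maps to zero there, that is, it comes from the subcomplex $\Omega^{\ge1}$. Modulo $p$, Frobenius kills all forms of positive degree. Hence Frobenius is divisible by $p$ on $H_-$, and so is its trace $A-B\sqrt2\in K_\p$.
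\end{proof}

\begin{prop}\label{prop:X}
The trace of $\rho$ satisfies assumption 1 of Proposition \ref{prop1}. It has the following values, and the conjugate values at the conjugate primes:
\begin{equation}\label{eq:values}
\begin{array}{c||c|c|c}
\p&3+\sqrt2&5+2\sqrt2&5+\sqrt2\\\hline
N(\p)&7&17&23\\\hline
\tr\rho(\Frob_\p)&16+4\sqrt2&-62-16\sqrt2&40-8\sqrt2
\end{array}
\end{equation}
\end{prop}

\begin{proof}
The ordinary points $(x:y:z:v)$ are as follows:
\begin{align*}
\alpha_P=1:&\quad(0:1:0:0);\\
\alpha_P=-1:&\quad(0:0:0:1),\ (1:0:0:1),\ (1:1:1:1);\\
\alpha_P=-2:&\quad(1:0:0:0),\ (0:0:1:0),\ (1:0:1:0),\ (0:1:-1:1).
\end{align*}
For split $p$, Lemma \ref{lem:trace} thus reads $2A=-S_p-p(1+7\chi(-1))$.

In $S_p$, the line $z=v=0$ contributes $p-1$. The rest of each of the planes $z=0$ and $v=0$ contributes $-(p-2)(1+\chi(-1))$. The remaining points contribute $\sum_{t\ne0}F_1(t)F_2(t)$, where
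\[
F_1(t)=F_1(-t)=\sum_{x\in\FF_p}\chi(\Phi_1(x,t,1)),\qquad F_2(t)=\sum_{y\in\FF_p}\chi(\Phi_2(y,t,1)).
\]
These sums of Legendre symbols have the following values.
\[
\begin{array}{c|rrr}
p=7,\ t&1&2&3\\\hline
F_1(t)&0&-1&-1\\
F_2(t)&-2&-2&0\\
F_2(-t)&-2&-1&-1
\end{array}
\qquad
\begin{array}{c|rrrrrrrr}
p=17,\ t&1&2&3&4&5&6&7&8\\\hline
F_1(t)&-2&-3&-3&-3&5&-3&5&-3\\
F_2(t)&-2&1&1&1&5&5&1&-2\\
F_2(-t)&-2&5&1&1&1&-2&5&1
\end{array}
\]
\[
\begin{array}{c|rrrrrrrrrrr}
p=23,\ t&1&2&3&4&5&6&7&8&9&10&11\\\hline
F_1(t)&0&7&-9&-1&-1&-1&-1&-9&-1&-1&7\\
F_2(t)&-2&3&-5&3&-1&-1&-1&-1&-1&-1&0\\
F_2(-t)&-2&-1&3&-1&3&-5&-5&-2&-1&-1&-5
\end{array}
\]
Hence $S_7=6+4=10$, $S_{17}=16-60+32=-12$ and $S_{23}=22+36=58$. Modulo the three primes in \eqref{eq:values} we have $\sqrt2\equiv4,\ 6,\ -5$ respectively, so Lemma \ref{lem:p} gives
\[
\begin{array}{llll}
p=7:&A=16,&B\equiv4\pmod7,&|B|\le14,\\
p=17:&A=-62,&B\equiv-16\pmod{17},&|B|\le55,\\
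p=23:&A=40,&B\equiv-8\pmod{23},&|B|\le127.
\end{array}
\]

By Lemma \ref{lem:8}, $B$ is always divisible by $4$. So $B=4$ for $p=7$, and the traces of type $7$ are $4\sqrt2$ modulo $8$. The traces of types $1$ and $23$ are $\tr\rho(1)=2$ and $\tr\rho(c)=0$ modulo $8$. For type $17$, comparison with $p=17$ gives $\tr\rho(\tau)\equiv-62\equiv2\pmod{4\sqrt2}$, so $\tr\rho(\tau)=2$ by \eqref{eq:unip}. This proves assumption 1. It also shows that $8\mid B$ for $p=17$ and $p=23$, which leaves only $B=-16$ and $B=-8$.
\end{proof}

We turn to the modular form. Let $\omega$ be a primitive cube root of unity, and put $L=K(\omega)$ and $\varpi=2+\sqrt2$. For $\beta\in\OO_L=\OO_K[\omega]$, write $|\beta|^2=\beta\bar\beta\in\OO_K$. Put $s(\beta)=1$ if $\sqrt2\mid\beta$, and $s(\beta)=-\frac13$ otherwise.

\begin{prop}\label{prop:h}
There is a Hilbert newform $h_1$ over $K$ of weight $[4,2]$, level $6\sqrt2$ and trivial character whose eigenvalue at a prime $\p\nmid6$ is
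\begin{equation}\label{eq:h}
a_\p=\frac{\pi'}6\sum_{\substack{\alpha,\beta\in\OO_L\\|\alpha|^2+\varpi|\beta|^2=\pi}}s(\beta)\bigl(|\alpha|^2-\varpi|\beta|^2\bigr).
\end{equation}
Here $\pi$ is a totally positive generator of $\p$, and $\pi'$ is its conjugate. With $q=N(\p)$ we have $a_\p\equiv q+q^2\pmod{4\sqrt2}$. For $\p$ above $7,17,23$ we have $a_\p=\tr\rho(\Frob_\p)$.
\end{prop}

\begin{proof}
Let $\BB=L\oplus Lj$, with $j^2=-\varpi$ and $j\alpha=\bar\alpha j$. This totally definite quaternion algebra is ramified at $\sqrt2$, which is inert in $L$, and hence by parity at $3$. The order $R=\OO_L\oplus\OO_Lj$ has reduced discriminant $3\varpi$, so it is maximal. Its units of norm $1$ form the group $\mu_6$, and totally positive units of $K$ are squares, so $R^\times/\OO_K^\times$ has order $3$. By Eichler's formula \cite[Ch.~26]{V}, the mass of $R$ is $\frac12\zeta_K(-1)(2-1)(9-1)=\frac13$. Hence $R$ has class number one.

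We use two orthogonal representations of dimension $3$. The first, $W_\infty$, is the conjugation action on the pure quaternions at the real place where $\sqrt2>0$. For the unit vector $w_\infty$ in the direction of $\sqrt{-3}$, and for $x=\alpha+\beta j$ of norm $\pi$, we have
\[
\langle xw_\infty,w_\infty\rangle=(|\alpha|^2-\varpi|\beta|^2)/\pi.
\]
For the second, let $\mathfrak P=jR_{\sqrt2}$. Then
\[
\BB_{\sqrt2}^\times/K_{\sqrt2}^\times(1+\mathfrak P^2)\cong\FF_4\rtimes\langle\omega,j\rangle\cong S_4,
\]
where the units map onto $A_4$ and $\sqrt{-3}$ maps to $1$. Let $W_2$ be the action of $S_4$ by symmetries of a tetrahedron, twisted by the sign. Let the unit vector $w_2$ be the vertex fixed by $\omega$. Then $jw_2=-w_2$. A unit $x=\alpha+\beta j$ fixes $w_2$ if $\sqrt2\mid\beta$, and sends it to another vertex otherwise. So $\langle xw_2,w_2\rangle=s(\beta)$.

Let $C=\BB_{\sqrt2}^\times\times\BB_3^\times\times\prod_{\p\nmid6}R_\p^\times$. Consider the functions
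\[
\phi:\hat\BB^\times/\hat K^\times\longrightarrow W_\infty\otimes W_2,\qquad
\phi(\gamma gk)=(\gamma\otimes k_{\sqrt2}^{-1})\,\phi(g)\quad(\gamma\in\BB^\times,\ k\in C).
\]
As the class number is one, $\phi\mapsto\phi(1)$ identifies them with the vectors fixed by the diagonal action of $\sqrt{-3}$, $\omega$ and $j$. These vectors form the line spanned by $w=w_\infty\otimes w_2$. So we obtain a Hecke eigenform. Its Jacquet--Langlands transfer \cite{JL} is a cuspidal newform $h_1$ of weight $[4,2]$ and trivial character. The conductor exponent at $3$ is $1$, because $\BB_3^\times$ acts trivially. At $\sqrt2$ it is $3$, because $W_2$ is trivial on $1+\mathfrak P^2$ but not on $1+\mathfrak P$.

Each of the $q+1$ right ideals of $R$ of norm $\p$ has six generators $x$ of norm $\pi$. The Hecke operator at $\p$ therefore multiplies $w$ by $\frac16\sum_x\langle xw,w\rangle$. Multiplying by $q=\pi\pi'$ gives the normalisation with Hecke polynomial $T^2-a_\p T+q^3$, and proves \eqref{eq:h}.

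The sum in \eqref{eq:h} has $6(q+1)$ terms. Those with $\beta=0$ equal $\pi$. The others are congruent to $\pi$ modulo $2\sqrt2$, and they fall into $(\mu_6\times\mu_6)$-orbits of $36$ equal terms. Hence $a_\p\equiv\pi'\pi(q+1)\pmod{4\sqrt2}$.

Finally, $3\pm\sqrt2=|1\mp\sqrt2\,\omega|^2=|1\mp\sqrt2\,\bar\omega|^2$ and $3=|\sqrt{-3}|^2$ give the following solutions.
\[
\begin{array}{c|c|c|c|c}
\pi&|\alpha|^2&|\beta|^2&\text{number of terms}&\text{sum of the terms, divided by }6\\\hline
3+\sqrt2&3+\sqrt2&0&12&6+2\sqrt2\\
&1&1&36&2+2\sqrt2\\\hline
5+2\sqrt2&3+\sqrt2&1&72&-4\\
&1&2&36&-18-12\sqrt2\\\hline
5+\sqrt2&3&1&36&-2+2\sqrt2\\
&3+2\sqrt2&3-2\sqrt2&36&-2-6\sqrt2\\
&1&3-\sqrt2&72&12+4\sqrt2
\end{array}
\]
Each block has $6(q+1)$ terms, so it is complete. The eigenvalues are therefore $(3-\sqrt2)(8+4\sqrt2)$, $(5-2\sqrt2)(-22-12\sqrt2)$ and $8(5-\sqrt2)$, which are the values in \eqref{eq:values}. Conjugate primes have conjugate eigenvalues, because $\varpi'=(\sqrt2-1)^2\varpi$.
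\end{proof}

\begin{thm}\label{thm1}
As a representation of $\Gal(\bar\QQ/\QQ(\sqrt2))$, the space $H^3_+$ is isomorphic to the representation attached to the Hilbert newform $h_1$ of weight $[4,2]$ and level $6\sqrt2$.
\end{thm}

\begin{proof}
Let $\rho_1=\rho$, and let $\rho_2$ be the $2$-adic representation of $h_1$ \cite{Ca}, \cite{T}. It is unramified outside $6$, with determinant $d$ and Frobenius traces $a_\p$. Proposition \ref{prop:X} gives assumption 1 of Proposition \ref{prop1}, and Proposition \ref{prop:h} gives assumption 3. Modulo $8$, the number $q+q^2$ is $2$ for $q\equiv1$ and $0$ for $q\equiv-1$. So assumption 2 follows from Proposition \ref{prop:h} and Chebotarev's theorem.
\end{proof}

\begin{remark}\label{rem}
In \cite{CSS}, $h_1$ is singled out among the forms of this weight and level as the one whose eigenvalues match a table of traces on $H^3_+$. By the theorem, it is the form \eqref{eq:h}. The automorphism $\sqrt2\mapsto-\sqrt2$ of the coefficient field exchanges $H^3_+$ and $H^3_-$. So $H^3_-$ belongs to the conjugate form, which has weight $[2,4]$.
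\end{remark}

\section{The rigid double octic over $\QQ(\sqrt5)$}

With $\varphi=\frac12(\sqrt5-1)$, the threefold $Y$ is given by
\[
\Phi=xyzv(x+y+z)(\varphi y-z+v)(x+y+\varphi v)\bigl((1-\varphi)x+y-\varphi z+\varphi v\bigr).
\]
It has nine ordinary points. Four have $\alpha_P=-1$, two have $\alpha_P=\varphi$, and three have $\alpha_P=-\varphi$. The sums $S_\p$ below are the numbers of points on $u^2=\Phi$ recorded in \cite[\S5]{CSS}, minus $\#\PP^3(\FF_q)$. The traces follow from Lemma \ref{lem:trace}.
\[
\begin{array}{c||c|c|c|c|c}
\p&3&\sqrt5+4&\sqrt5-4&2\sqrt5+7&2\sqrt5+9\\\hline
N(\p)&9&11&11&29&61\\
S_\p&-5&-5&-3&-43&-549\\
\sum\chi(\alpha_P)&-1&-5&-3&9&-1\\\hline
\tr(\Frob_\p|H^3(Y))&14&60&36&-218&610
\end{array}
\]
Let $h_2$ be the Hilbert newform of weight $[4,4]$, level $16$ and trivial character from \cite[\S5]{CSS}. Its eigenvalues are rational, and those by which it is specified there include the last row of the table.

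\begin{thm}\label{thm2}
The representation of $\Gal(\bar\QQ/\QQ(\sqrt5))$ on $H^3(Y)$ is the one attached to $h_2$.
\end{thm}

\begin{proof}
Both $2$-adic representations are unramified outside $2$ and have determinant $d$. By Proposition \ref{prop2}(a) they have the same trace. The representation of a cuspidal newform is irreducible, so they are isomorphic.
\end{proof}

\section{The rigid double octic over $\QQ(\sqrt{-3})$}

Let $K=\QQ(\sqrt{-3})$ and $\zeta=\frac12(\sqrt{-3}-1)$. The threefold $Z$ is given by
\[
\Phi=xyzv(x+y)(x+y+z-v)(\zeta x-y+\zeta z)(y-\zeta z-v).
\]
It has three ordinary points with $\alpha_P=1$ and three with $\alpha_P=-1$. Let $f$ be the newform of weight $4$ for $\Gamma_0(72)$ labelled $72/1$ in \cite{Mey}, and let $\psi$ be the quadratic character of $K(\sqrt[4]{-3})/K$. We need three of the point counts of \cite[\S6]{CSS}, which we express by means of Lemma \ref{lem:trace}.
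\[
\begin{array}{c|c||c|c||c|c}
p&\zeta\bmod\p&S_\p&\tr(\Frob_\p|H^3(Z))&a_p(f)&\psi(\p)\\\hline
7&4&12&-12&-12&1\\
13&3&-20&-58&58&-1\\
19&11&136&-136&-136&1
\end{array}
\]

\begin{thm}\label{thm3}
Let $\rho_f$ be the Galois representation of $f$. The representations $H^3(Z)$ and $\rho_f|_K\otimes\psi$ of $\Gal(\bar\QQ/K)$ agree up to semisimplification.
\end{thm}

\begin{proof}
By the table and Proposition \ref{prop2}(b), we only have to show that $\rho_f|_K\otimes\psi$ is unramified at $\sqrt{-3}$.

At $3$, the representation $\rho_f$ has conductor exponent $2$ \cite{Ca} and unramified determinant. If inertia fixed a non-zero vector, it would act unipotently, and the exponent would be at most $1$. So there are no invariants, and $\rho_f$ is tamely ramified. A generator of tame inertia is conjugate to its cube, so its eigenvalues are $-1,-1$ or $\pm\sqrt{-1}$.

In the first case, the twist of $f$ by $\left(\frac{-3}{\cdot}\right)$ would have level $8$ or $24$, with $a_7=-12$. But the two newforms of weight $4$ at these levels have $a_7=\pm24$ (see the tables in \cite{Mey}). So we are in the second case, and a generator of the tame inertia group of $K$ acts by $-1$. This sign is cancelled by $\psi$, which is ramified at $\sqrt{-3}$.
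\end{proof}

\end{document}
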